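\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Resolvent Estimates for the Stokes Operator\\
in Lipschitz Domains by the Energy Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.\,Shen's $L^p$ resolvent estimate for the Stokes
operator in a bounded Lipschitz domain in $\R^d$, in the full range
$|\frac1p-\frac12|<\frac1{2d}+\e$. The proof uses no layer potentials, Rellich
identities or nontangential maximal functions. It combines a sharp Caccioppoli
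inequality with the concentration of the vorticity near the boundary, and it is
the same in every dimension $d\ge2$.
\end{abstract}

\section{Introduction}

Fix $\theta\in(0,\pi/2)$ and set
$\Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\pi-\theta\}$.
For $\lambda\in\Sigma_\theta$ and a bounded Lipschitz domain $\Omega\subset\R^d$,
the Stokes resolvent problem is
\begin{equation}\label{Stokes}
\left\{
\begin{aligned}
-\Delta u+\nabla\phi+\lambda u&=f&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Each $f\in L^2(\Omega;\C^d)$ determines a unique velocity
$u\in H^1_0(\Omega;\C^d)$. It is the divergence-free field that satisfies
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\bar\varphi+\lambda\int_\Omega u\cdot\bar\varphi
=\int_\Omega f\cdot\bar\varphi
\end{equation}
for all divergence-free $\varphi\in H^1_0(\Omega;\C^d)$.

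Our purpose is to give a simple proof of the following theorem. It is due to
Shen \cite[Theorem 1.1]{Shen-2012} for $d\ge3$, and to Gabel and Tolksdorf
\cite{GT} for $d=2$.

\begin{thm}\label{main}
Suppose that $d\ge2$ and that $\Omega\subset\R^d$ is a bounded Lipschitz domain
of diameter $r_0$. There are constants $\e>0$ and $C$, determined by $d$,
$\theta$ and the Lipschitz character of $\Omega$, with the following property.
If $\lambda\in\Sigma_\theta$,
\begin{equation}\label{range}
\Big|\frac1p-\frac12\Big|<\frac1{2d}+\e,
\end{equation}
and $f\in L^2(\Omega;\C^d)\cap L^p(\Omega;\C^d)$, then the velocity in
\eqref{Stokes} satisfies
\begin{equation}\label{resolvent}
\|u\|_{L^p(\Omega)}\le\frac{C}{|\lambda|+r_0^{-2}}\,\|f\|_{L^p(\Omega)}.
\end{equation}
\end{thm}

As usual, the Lipschitz character is a pair $(M,\alpha)$, with $M\ge0$ and
$0<\alpha\le1$, such that in each ball of radius $2\alpha r_0$ centered on
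$\partial\Omega$, the domain coincides after a rotation with the region above the
graph of a function whose Lipschitz constant is at most $M$.

For $d=3$ the range \eqref{range} contains $[3/2,3]$. This is how Shen settled
Taylor's conjecture \cite{Taylor} on the analyticity of the Stokes semigroup.
Some restriction on $p$ is necessary, by an example of Deuring \cite{Deuring}.
In $C^1$ domains the estimate holds for all $1<p<\infty$ \cite{GS}.
For solenoidal $f$ and Lipschitz domains in $\R^3$, Shen \cite{Shen-2026}
recently reached $(3/2)-\e<p\le\infty$. His proof takes Theorem \ref{main} as an
input, and he notes that \eqref{range} is still the best known range for $d\ge4$.

The proofs in \cite{Shen-2012,GT}, which are the only ones known to us, reduce
Theorem \ref{main} to a weak reverse H\"older inequality with exponent
\[
p_d=\frac{2d}{d-1}
\]
for local solutions of the homogeneous system. That inequality is derived from
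the $L^2$ Dirichlet problem for the resolvent system, which is solved with
nontangential maximal estimates uniform in $\lambda$. This step occupies
Sections 2--5 of \cite{Shen-2012}. It requires expansions of Hankel functions,
layer potentials and the Coifman--McIntosh--Meyer theorem, interior and exterior
Rellich estimates, the Neumann and regularity problems for the Laplacian, and the
stationary theory of Fabes, Kenig and Verchota \cite{FKV}.

We keep Shen's reduction and replace this step by two energy estimates.
Let $u$ be a local solution at unit scale with $L^2$ norm one, let
$t=(1+|\lambda|)^{-1/2}$, and let $\delta$ be the height above the boundary.
The first estimate is the Caccioppoli inequality
\begin{equation}\label{intro-1}
\int|\nabla u|^2\le Ct^{-1}.
\end{equation}
The usual cut-off argument gives only $Ct^{-2}$. To gain the extra factor we
compare $u$, after localization, with a mollified Leray projection, whose
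smoothness of order $1/2$ follows from a one-line computation with translations.
The second estimate concerns the vorticity $\omega$. Since $\omega$ solves
$-\Delta\omega+\lambda\omega=0$, it is concentrated in a layer of width $t$, and
\eqref{intro-1} improves to
\begin{equation}\label{intro-2}
\int(t+\delta)^2|\omega|^2\le Ct.
\end{equation}
Thus $\omega$ acts like an $L^2$ density on the boundary. Recovering $u$ from
$\omega$ then gives a bound in $L^{p_d}$ that does not depend on $t$.
The pressure never appears.

Several of the tools are borrowed. Translation along a cone of directions is
Nirenberg's method, in the form adapted to Lipschitz domains by Savar\'e
\cite{Savare}. Correcting a cut-off with Bogovski\u{\i}'s operator \cite{Bog} is
standard, and the bounds for that operator in negative norms are from
\cite{GHH,CM}. The idea that a rate of order $t^{1/2}$ can take the place of a
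Rellich identity occurs in homogenization \cite{Shen-2017}. The final real variable
lemma merges the method of Caffarelli and Peral \cite{CP} and Shen \cite{Shen-2005}
with Gehring's lemma \cite{Gehring}, using a stopping time as in Acerbi and
Mingione \cite{AM}. We claim no novelty for this lemma, but we include its short
proof. What we believe to be new is the derivation of the reverse H\"older
inequality from \eqref{intro-1} and \eqref{intro-2}.

Apart from textbook facts, the proof quotes only the mapping properties of
Bogovski\u{\i}'s operator in a ball and of the Newtonian potential in $\R^d$.
Both are stated where they are used. No result of \cite{Shen-2012}, and no boundary
regularity theorem for any equation, is assumed.

Section 2 proves \eqref{intro-1}. Section 3 proves \eqref{intro-2} and the reverse
H\"older inequality. Theorem \ref{main} is deduced in Section 4.

\section{A Caccioppoli inequality}

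In Sections 2 and 3 we work in a graph domain
\[
G=\{(x',x_d)\in\R^d:\ x_d>\gamma(x')\},\qquad
\|\nabla\gamma\|_\infty\le M,\quad\gamma(0)\le0.
\]
The graph is allowed to lie far below the origin, so interior estimates are
included. We put
\[
B_r=B(0,r),\qquad R=7M+3,\qquad t=(1+|\lambda|)^{-1/2},
\]
where $\lambda\in\Sigma_\theta$. Constants $C$ in these two sections depend only on
$d$, $\theta$ and $M$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and inner product of $L^2(\R^d)$, and
$a(u,v)=\langle\nabla u,\nabla v\rangle$. Repeated indices are summed.
We will use the inequality
\begin{equation}\label{sector}
|b_1+\lambda b_2|\ge\sin(\theta/2)\,(b_1+|\lambda|b_2)\qquad(b_1,b_2\ge0),
\end{equation}
which follows by taking the real part of $e^{-i(\arg\lambda)/2}(b_1+\lambda b_2)$.

Define
\[
X=\{g\in L^2(\R^d;\C^d):\ \dv g=0\text{ in }\R^d,\ g=0\text{ a.e.\ outside }G\}
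\]
and $V=X\cap H^1(\R^d;\C^d)$. The subspace $X$ is closed in $L^2(\R^d;\C^d)$, and
$P$ denotes the orthogonal projection onto it.
We call $u\in H^1(B_R;\C^d)$ a \emph{local solution} if $\dv u=0$ in $B_R$, $u=0$
a.e.\ in $B_R\setminus G$, and
\begin{equation}\label{local}
a(u,\varphi)+\lambda\langle u,\varphi\rangle=0
\quad\text{for all $\varphi\in V$ with compact support in $B_R$.}
\end{equation}
When $u$ is treated as an element of $L^2(\R^d;\C^d)$, it is extended by zero.

The result of this section is the following.

\begin{thm}\label{Caccioppoli}
Every local solution satisfies
\begin{equation}\label{Cacc}
\int_{B_2}|\nabla u|^2\le C(1+|\lambda|)^{1/2}\int_{B_R}|u|^2.
\end{equation}
\end{thm}

The first lemma supplies the comparison function.

\begin{lemma}\label{approx}
For each $F\in H^1(\R^d;\C^d)$ there is $w\in V$ such that $\|w\|\le\|F\|$ and
\begin{equation}\label{approx-0}
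\|w-PF\|^2+t^2\|\nabla w\|^2\le Ct\,\|F\|_{H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=PF$, and write $g_h=g(\cdot-h)$. If $h$ lies in the cone
$\Gamma=\{h:h_d>M|h'|\}$, then $G+h\subset G$, and so $W_h\in X$.
Since $\|W_h\|=\|W\|$ and $F-W\perp X$,
\begin{equation}\label{shift}
\begin{aligned}
\|W-W_h\|^2&=2\re\langle W,W-W_h\rangle=2\re\langle F,W-W_h\rangle\\
&=2\re\langle F-F_{-h},W\rangle\le2|h|\,\|\nabla F\|\,\|F\|.
\end{aligned}
\end{equation}
Fix $\rho\in C_0^\infty(\Gamma\cap B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let
$w=\int\rho(h)W_{th}\,dh$. This is a mollification of $W$ and an average of elements
of $X$. Hence $w\in V$ and $\|w\|\le\|F\|$. Moreover,
\[
w-W=\int\rho(h)(W_{th}-W)\,dh,\qquad
t\,\partial_jw=\int\partial_j\rho(h)(W_{th}-W)\,dh,
\]
because $\int\partial_j\rho=0$. Minkowski's inequality and \eqref{shift} give
\eqref{approx-0}.
\end{proof}

To localize the equation we use Bogovski\u{\i}'s operator. Let $B_*\subset B_R$ be
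the unit ball centered at $(7M+1)e_d$. Fix a real function
$\vartheta\in C_0^\infty(B_*)$ with $\int\vartheta=1$, and set
\[
\mathcal Bg(x)=\int g(y)\,(x-y)\int_1^\infty\vartheta\big(y+s(x-y)\big)s^{d-1}\,ds\,dy.
\]
The following facts are proved in \cite[\S\S3.1--3.2 and Corollary 3.4]{CM}.
For $g\in L^2(\R^d)$ with compact support in $B_R$,
\begin{itemize}
\item[(B1)] $\dv\mathcal Bg=g-\vartheta\int g$;
\item[(B2)] $\supp\mathcal Bg$ lies in the union of the segments that join
$\supp g$ to $\supp\vartheta$;
\item[(B3)] $\|\mathcal Bg\|_{H^{s+1}(\R^d)}\le C\|g\|_{H^s(\R^d)}$ for $s=-1,0,1$,
whenever the right side is finite.
\end{itemize}
The operator $\mathcal B$ and the constant in (B3) depend on $d$ and $M$, but not on
$\gamma$. Fix a real function $\eta\in C_0^\infty(B_3)$ with $\eta=1$ on $B_2$, and
define
\[
Sg=\mathcal B(\nabla\eta\cdot g)\qquad\text{for }g\in L^2(\R^d;\C^d).
\]
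Let $S^*$ be the $L^2$ adjoint of $S$. From (B3) with $s=0$, $s=1$, and (by duality)
$s=-1$, we get
\begin{equation}\label{S-bounds}
\|Sg\|_{H^1}\le C\|g\|,\qquad
\|Sg\|_{H^2}\le C\|g\|_{H^1},\qquad
\|S^*g\|_{H^1}\le C\|g\|.
\end{equation}

\begin{lemma}\label{cutoff}
Suppose that $g\in L^2(\R^d;\C^d)$ vanishes a.e.\ outside $G$, and that in $B_R$ it
is of class $H^1$ and divergence-free. Then $\eta g-Sg\in V$, and both $\eta g$ and
$Sg$ have compact support in $B_R$.
\end{lemma}

\begin{proof}
Since $\nabla\eta\cdot g=\dv(\eta g)$ has integral zero, (B1) gives
$\dv(\eta g-Sg)=0$. By \eqref{S-bounds}, $Sg\in H^1$. By (B2) and the convexity of
$B_R$, the support of $Sg$ is a compact subset of $B_R$.
It remains to check that this support lies in $\overline G$.

Let $x\in\overline G\cap B_3$, $y\in B_*$, and $z=x+s(y-x)$ with $0\le s\le1$.
Then $\gamma(x')\le3M$, $y_d\ge7M$ and $|y'-x'|\le4$. Hence
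\[
z_d\ge(1-s)\gamma(x')+7Ms\ge\gamma(x')+4Ms\ge\gamma(z').
\]
Thus $z\in\overline G$, and (B2) applies.
\end{proof}

The point of the next lemma is that the localization error carrying the factor
$\lambda$ is one derivative smoother than $u$.

\begin{lemma}\label{localized}
Let $u$ be a local solution with $\|u\|=1$, and set
\[
v=\eta u-Su,\qquad F=S^*u-Su.
\]
Then $v\in V$, $\|v\|+\|F\|_{H^1}\le C$, and
\begin{equation}\label{localized-0}
|a(v,\psi)+\lambda\langle v-F,\psi\rangle|\le C\|\psi\|_{H^1}
\qquad\text{for all }\psi\in V.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{cutoff} and \eqref{S-bounds}.
Given $\psi\in V$, Lemma \ref{cutoff} allows us to take $\varphi=\eta\psi-S\psi$ in
\eqref{local}. Since
\[
\langle u,\varphi\rangle=\langle\eta u-S^*u,\psi\rangle=\langle v-F,\psi\rangle,
\]
we obtain
\begin{align*}
a(v,\psi)+\lambda\langle v-F,\psi\rangle
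&=a(v,\psi)-a(u,\varphi)\\
&=\big\{a(\eta u,\psi)-a(u,\eta\psi)\big\}+a(u,S\psi)-a(Su,\psi)\\
&=\big\langle u,\ 2\partial_j\eta\,\partial_j\psi+(\Delta\eta)\psi-\Delta S\psi\big\rangle
-a(Su,\psi).
\end{align*}
The last step is an integration by parts in $B_R$. It produces no boundary terms,
because $\eta$ and $S\psi\in H^2$ have compact support there. By \eqref{S-bounds},
the last line is at most $C\|\psi\|_{H^1}$ in absolute value.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Caccioppoli}]
We may assume that $\|u\|=1$. Take $v$ and $F$ from Lemma \ref{localized}, and then
$w$ from Lemma \ref{approx}. The field $\psi=v-w$ belongs to $V$, and $\|\psi\|\le C$.
Since $\langle F,\psi\rangle=\langle PF,\psi\rangle$,
\[
\|\nabla\psi\|^2+\lambda\|\psi\|^2
=\big\{a(v,\psi)+\lambda\langle v-F,\psi\rangle\big\}
-a(w,\psi)+\lambda\langle PF-w,\psi\rangle.
\]
By \eqref{sector} and \eqref{localized-0},
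\[
\|\nabla\psi\|^2+|\lambda|\|\psi\|^2
\le C\big\{1+\|\nabla\psi\|+\|\nabla w\|\|\nabla\psi\|+|\lambda|\|PF-w\|\|\psi\|\big\}.
\]
Young's inequality and \eqref{approx-0} now yield
\[
\|\nabla\psi\|^2\le C\big\{1+\|\nabla w\|^2+|\lambda|\|PF-w\|^2\big\}
\le C\big\{1+t^{-1}+|\lambda|t\big\}\le Ct^{-1}.
\]
In $B_2$ we have $u=\psi+w+Su$. As $\|\nabla w\|^2\le Ct^{-1}$ and
$\|\nabla Su\|\le C$, this proves \eqref{Cacc}.
\end{proof}

\begin{remark}
The power of $|\lambda|$ in \eqref{Cacc} is sharp. In the upper half-space the shear
flow $u=(1-e^{-\sqrt\lambda x_d})e_1$, with pressure $-\lambda x_1$, is a bounded
solution, and $\int_{B_2}|\nabla u|^2\approx\lambda^{1/2}$ as $\lambda\to+\infty$.
\end{remark}

\section{The reverse H\"older inequality}

We keep the notation of Section 2 and prove the following.

\begin{thm}\label{RH}
Every local solution satisfies
\begin{equation}\label{RH-0}
\|u\|_{L^{p_d}(B_1)}\le C\|u\|_{L^2(B_R)}.
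\end{equation}
\end{thm}

Replacing $\gamma$ by $\max(\gamma,-R)$ does not change $G\cap B_R$. We may therefore
assume that
\[
\delta(x)=x_d-\gamma(x')
\]
is at most $R+2$ in $B_2$. Fix a real function $\chi\in C_0^\infty(B_2)$ with
$\chi=1$ on $B_1$. The vorticity $\omega=(\omega_{jk})$ of $u$ is defined in $B_R$ by
$\omega_{jk}=\partial_ju_k-\partial_ku_j$. It vanishes a.e.\ in $B_R\setminus G$.

\begin{lemma}\label{vorticity}
If $u$ is a local solution with $\|u\|=1$, then
\begin{equation}\label{vort-0}
\int_G\chi^2(t+\delta)^2|\omega|^2\le Ct.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{local} take $\varphi=(\partial_j\xi)e_k-(\partial_k\xi)e_j$ with
$\xi\in C_0^\infty(G\cap B_R)$. This shows that $-\Delta\omega+\lambda\omega=0$ in
$G\cap B_R$. In particular, $\omega$ is smooth there.

For $s>0$ the Lipschitz function $\zeta=\chi\,(\delta-s)_+$ has compact support in
$G\cap B_2$, and $|\zeta|+|\nabla\zeta|\le C$. Multiply the equation for $\omega$ by
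$\zeta^2\bar\omega$, integrate, and use \eqref{sector}:
\[
\int\zeta^2|\nabla\omega|^2+|\lambda|\int\zeta^2|\omega|^2
\le C\int|\zeta||\nabla\omega|\,|\nabla\zeta||\omega|.
\]
Young's inequality gives $(1+|\lambda|)\int\zeta^2|\omega|^2\le C\int_{B_2}|\omega|^2$.
Letting $s\to0$, we find that
$\int_G\chi^2\delta^2|\omega|^2\le Ct^2\int_{B_2}|\omega|^2$.
Hence the left side of \eqref{vort-0} is at most $Ct^2\int_{B_2}|\nabla u|^2$, which
is at most $Ct$ by Theorem \ref{Caccioppoli}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{RH}]
Assume that $\|u\|=1$, and write $q=p_d$, so that $q'=\frac{2d}{d+1}$ and
$\frac1q=\frac1{q'}-\frac1d$.
Let $g\in C_0^\infty(B_1;\C^d)$ with $\|g\|_{L^{q'}}\le1$. By duality it suffices to
show that $|\int u\cdot g|\le C$.

Let $\Psi$ be the Newtonian potential of $g$ (the logarithmic potential if $d=2$).
Then $\Psi$ is smooth, $-\Delta\Psi=g$, and $\nabla\Psi\to0$ at infinity.
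The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities
\cite[Chapters V and III]{Stein} give
\begin{equation}\label{Newton}
\|\nabla\Psi\|_{L^q(\R^d)}+\|\nabla^2\Psi\|_{L^{q'}(\R^d)}\le C.
\end{equation}
On each vertical line we have
\[
\sup_{x_d}|\nabla\Psi|^2\le2\int_\R|\nabla\Psi||\nabla^2\Psi|\,dx_d
\qquad\text{and}\qquad
\int_{\gamma(x')}^\infty\frac{dx_d}{(t+\delta)^2}=\frac1t.
\]
Integrating in $x'$, and using H\"older's inequality and \eqref{Newton}, we get
\begin{equation}\label{trace}
\int_G\frac{|\nabla\Psi|^2}{(t+\delta)^2}
\le\frac2t\int_{\R^d}|\nabla\Psi||\nabla^2\Psi|\le\frac Ct.
\end{equation}

Now write $g_k=-\partial_j(\partial_j\Psi_k-\partial_k\Psi_j)-\partial_k\dv\Psi$ and
integrate by parts. Since $g=\chi g$ and $\dv u=0$,
\begin{align*}
\int u\cdot g
&=\int\big\{\partial_j(\chi u_k)-\partial_k(\chi u_j)\big\}\partial_j\Psi_k
+\int\dv(\chi u)\dv\Psi\\
&=\int_G\chi\,\omega_{jk}\,\partial_j\Psi_k
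+\int\big\{(u_k\partial_j\chi-u_j\partial_k\chi)\partial_j\Psi_k
+(u\cdot\nabla\chi)\dv\Psi\big\}.
\end{align*}
The last integral is bounded by $C\|\nabla\Psi\|_{L^2(B_2)}$, and hence by $C$,
because $q>2$. By the Cauchy--Schwarz inequality, \eqref{vort-0} and \eqref{trace},
\[
\Big|\int_G\chi\,\omega_{jk}\,\partial_j\Psi_k\Big|
\le\Big(\int_G\chi^2(t+\delta)^2|\omega|^2\Big)^{1/2}
\Big(\int_G\frac{|\nabla\Psi|^2}{(t+\delta)^2}\Big)^{1/2}
\le Ct^{1/2}t^{-1/2}=C.
\]
The theorem follows.
\end{proof}

\section{Proof of Main Theorem}

Let $\Omega$ be as in Theorem \ref{main}. Functions on $\Omega$ are extended by zero,
and $\fint_B$ denotes the average over a ball $B\subset\R^d$.
The following lemma passes from local to global estimates and also provides the
$\e$ in \eqref{range}.

\begin{lemma}\label{real}
Let $q>2$ and $\kappa,N\ge1$. Let $T$ be a linear operator on $L^2(\Omega;\C^d)$ of
norm at most $N$. Assume that
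\begin{equation}\label{real-0}
\Big(\fint_{B(x,r)}|Tf|^q\Big)^{1/q}\le N\Big(\fint_{B(x,\kappa r)}|Tf|^2\Big)^{1/2}
\end{equation}
whenever $x\in\Omega$, $r>0$, and $f\in L^2(\Omega;\C^d)$ vanishes in $B(x,\kappa r)$.
Then there are $p>q$ and $C$, depending only on $d,q,\kappa,N$, such that
$\|Tf\|_{L^p}\le C\|f\|_{L^p}$ for all $f\in L^p(\Omega;\C^d)$.
\end{lemma}

\begin{proof}
Let $A>1$ be a number to be chosen, and put
\[
U=|Tf|,\qquad\Phi=\max\{U,\,A^{q/2}|f|\}.
\]
Constants in this proof depend only on $d,q,\kappa,N$. We first show that for every
$\tau>0$,
\begin{equation}\label{level}
\int_{\{U>\tau\}}U^2\min(U,A\tau)^{q-2}\le C\tau^{q-2}\int_{\{\Phi>\tau/2\}}\Phi^2.
\end{equation}

For a.e.\ $x$ with $U(x)>\tau$, the average of $\Phi^2$ over $B(x,r)$ exceeds $\tau^2$
for small $r$. This average is continuous in $r$ and tends to $0$ as $r\to\infty$, so
there is a largest $r$ at which it equals $\tau^2$. These radii are bounded, since
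$\Phi\in L^2$. Vitali's covering lemma gives disjoint balls $D_i$, centered in
$\Omega$, such that the balls $5D_i$ cover almost all of $\{U>\tau\}$ and
\begin{equation}\label{stop}
\fint_{D_i}\Phi^2=\tau^2,\qquad\fint_{5\kappa D_i}\Phi^2\le\tau^2.
\end{equation}
The set $\{\Phi\le\tau/2\}$ contributes at most $\tau^2/4$ to the first average.
Therefore
\begin{equation}\label{sum}
\tau^2\sum_i|D_i|\le\frac43\int_{\{\Phi>\tau/2\}}\Phi^2.
\end{equation}

Fix $i$, and write $Tf=g+h$ with $g=T(f\mathbf 1_{5\kappa D_i})$. The $L^2$ bound for
$T$ and \eqref{stop} give $\int|g|^2\le CA^{-q}\tau^2|D_i|$. Consequently
$\fint_{5\kappa D_i}|h|^2\le C\tau^2$, and \eqref{real-0} gives
$\int_{5D_i}|h|^q\le C\tau^q|D_i|$. Since $U\le2\max(|g|,|h|)$,
\[
\int_{5D_i}U^2\min(U,A\tau)^{q-2}
\le\int_{5D_i}\big\{4(A\tau)^{q-2}|g|^2+2^q|h|^q\big\}\le C\tau^q|D_i|.
\]
Summing over $i$ and using \eqref{sum}, we obtain \eqref{level}.

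Next let $q<p\le q+1$, $f\in L^p$ and $L>0$. Set $U_L=\min(U,L)$ and
$I=\int U^2U_L^{p-2}$, which is finite. Multiply \eqref{level} by $\tau^{p-q-1}$ and
integrate over $0<\tau<L$. On the left we keep only the values $U_L/A<\tau<U_L$. For
these, $\min(U,A\tau)\ge U_L$ and $\tau^{p-q}\ge A^{q-p}U_L^{p-q}$. It follows that
\[
A^{q-p}(\log A)\,I\le\frac{C}{p-2}\int\Phi^2\min(2\Phi,L)^{p-2}
\le C_1\Big\{I+A^{pq/2}\int|f|^p\Big\},
\]
where $C_1\ge1$ does not depend on $A$, $p$ or $L$. Choose $A=e^{4C_1}$, and then
$p\in(q,q+1]$ with $A^{p-q}\le2$. The left side is now at least $2C_1I$, so
$I\le A^{pq/2}\int|f|^p$. Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $f\in L^2(\Omega;\C^d)$ let $u$ be the solution of \eqref{weak}, and define
\[
T_\lambda f=(|\lambda|+r_0^{-2})\,u.
\]
Taking $\varphi=u$ in \eqref{weak}, and using \eqref{sector} and Poincar\'e's
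inequality $\|u\|\le r_0\|\nabla u\|$, we see that $T_\lambda$ has norm at most
$1/\sin(\theta/2)$ on $L^2$. It also follows from \eqref{weak} that
$T_\lambda^*=T_{\bar\lambda}$.

We verify \eqref{real-0} with $q=p_d$ and $\kappa=R/\alpha$, where $R=7M+3$.
Let $x\in\Omega$, and let $f$ vanish in $B(x,\kappa r)$. If $\kappa r>r_0$, then $f=0$
and there is nothing to prove. Otherwise $Rr\le\alpha r_0$. The ball $B(x,Rr)$ is
then contained either in $\Omega$ or in a ball of radius $2\alpha r_0$ centered on
$\partial\Omega$. In both cases a rigid motion and a dilation by $1/r$ take $B(x,Rr)$
to $B_R$, and $\Omega\cap B(x,Rr)$ to $G\cap B_R$, with $G$ as in Section 2.
(In the first case $G$ is a half-space containing $B_R$.)

Since $\Omega$ is Lipschitz, a field in $H^1(\R^d;\C^d)$ that vanishes a.e.\ outside
$\Omega$ belongs to $H^1_0(\Omega;\C^d)$. Thus every test field in \eqref{local} is
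admissible in \eqref{weak} after the change of variables, and $u$ becomes a local
solution with parameter $r^2\lambda\in\Sigma_\theta$. Theorem \ref{RH} gives
\[
\Big(\fint_{B(x,r)}|u|^{p_d}\Big)^{1/p_d}
\le C\Big(\fint_{B(x,Rr)}|u|^2\Big)^{1/2}
\le C\alpha^{-d/2}\Big(\fint_{B(x,\kappa r)}|u|^2\Big)^{1/2},
\]
which is \eqref{real-0}.

By Lemma \ref{real}, there are $p_1>p_d$ and $C$, depending only on $d$, $\theta$, $M$
and $\alpha$, such that $\|T_\lambda\|_{L^{p_1}\to L^{p_1}}\le C$ for all
$\lambda\in\Sigma_\theta$. The Riesz--Thorin theorem gives \eqref{resolvent} for
$2\le p\le p_1$. The identity $T_\lambda^*=T_{\bar\lambda}$ then gives it for
$p_1'\le p\le2$. Finally, put $\e=\frac1{p_d}-\frac1{p_1}>0$. Since
$\frac12-\frac1{p_d}=\frac1{2d}$, condition \eqref{range} says exactly that
$p_1'<p<p_1$.
\end{proof}

\begin{remark}
The $L^p$ boundedness of the Helmholtz projection $\mathbb P$ of $\Omega$ was not used,
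and in the range \eqref{range} it is a consequence. Indeed, $\lambda u\to\mathbb Pf$ in
$L^2$ as $\lambda\to+\infty$, so \eqref{resolvent} and Fatou's lemma give
$\|\mathbb Pf\|_{L^p}\le C\|f\|_{L^p}$ (cf.\ \cite[Appendix B]{Shen-2026}).
For $d=3$ this recovers the range $(3/2)-\e<p<3+\e$, which Fabes, Mendez and Mitrea
\cite{FMM} showed to be sharp in the class of Lipschitz domains.
\end{remark}

\end{document}
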